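# On soliton doublets of a Boussinesq-type equation for biomembranes: existence, separation and lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The improved Heimburg–Jackson equation has two solitary waves of opposite polarity with a common velocity, and computations have suggested that they can travel together as a doublet. Here this question is treated rigorously, for stable and unstable waves alike. Outside a discrete set of velocities, a solution converging to the sum of the two waves exists if and only if $1/m_++1/m_-<0$, where the effective masses $m_\pm$ are given in closed form. The distance between the waves cannot stay bounded, and the slowest possible separation is found and shown to occur. Multiplets of every order are constructed. The lifetime of two superposed stable waves is determined to leading order.

## 1. Introduction

Solitons with different velocities move apart and soon stop influencing each other. When the velocities coincide, the weak force transmitted by the tails decides the motion, as is known from perturbation theory [1]. In integrable models this leads to double-pole solutions, whose two humps separate logarithmically. Examples are the modified Korteweg–de Vries (KdV) equation [2] and the Gardner equation, where the humps have unequal amplitudes (see [3]).

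Without integrability, logarithmic pairs were constructed by Nguyen [4] for generalised KdV equations and by Martel and Nguyen [5] for a Schrödinger system. Lan and Yuan [6] recently obtained a triplet for the critical KdV equation. Clusters of any order are known for generalised Benjamin–Ono equations [7] and for kinks [8]. The closest work is that of Jendrej [9], who determined the separation of every pair of identical *unstable* solitons of generalised KdV equations and left the stable case open. For the good Boussinesq equation, multi-solitons have been constructed with distinct velocities [10].

Longitudinal waves in biomembranes are governed by a Boussinesq-type equation [11, 12]. Peets, Tamm, Simson and Engelbrecht [13] showed that it has two different solitary waves with the same velocity. They propagated the sum of these waves numerically, saw no change in the distance, and proposed the existence of a soliton doublet.

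In this paper it is decided when such a doublet exists (Theorem 2), the result is extended to any number of solitons (Theorem 1), and the initial value problem behind the computation is analysed (Theorem 3). The two solitons are not related by a symmetry, and one may be stable while the other is not. To my knowledge, neither an existence criterion for such pairs nor a sharp lower bound on the separation of stable pairs has been proved before for a Boussinesq-type equation.

The corrected positions and localised momenta used below are adapted from [8, 9]. The backward construction and its topological step follow [14, 15].

## 2. Mathematical model

In dimensionless form the improved Heimburg–Jackson equation reads

$$U_{TT}=[(1+PU+QU^2)U_X]_X-H_1U_{XXXX}+H_2U_{XXTT},\qquad X\in\mathbb R. \tag{1}$$

We work in the regime in which the doublet was found in [13]:

$$Q<0,\qquad H_2>0,\qquad a:=1-c^2>0,\qquad b:=H_1-H_2c^2>0 .$$

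Put $\xi=X-cT$, $t=T$, $A=1-H_1\partial_\xi^2$, $B=1-H_2\partial_\xi^2$ and $f(U)=-PU^2/2-QU^3/3$. Let $\mathcal F$ be the primitive of $f$ vanishing at zero. Equation (1) becomes a system for $w=(U,V)$:

$$U_t=(V+cU)_\xi,\qquad BV_t=(AU-f(U)+cBV)_\xi . \tag{2}$$

The energy space is $\mathcal H=H^1\times H^1$, with $\|w\|^2=\int(UAU+VBV)$. The $L^2$ pairing is denoted by $\langle\cdot,\cdot\rangle$.

The linear part of (2) generates a unitary group on $\mathcal H$, and $\partial_\xi B^{-1}f(U)$ is locally Lipschitz on $H^1$. Hence the Cauchy problem is locally well posed, and a solution continues as long as it is bounded. Higher regularity persists, which justifies the integrations by parts below by approximation.

The energy and the momentum

$$E=\tfrac12\|w\|^2-\int\mathcal F(U),\qquad M=-\int UBV=\tfrac12\langle\mathcal Mw,w\rangle$$

are conserved. With $S=E-cM$, system (2) is $w_t=JS'(w)$, where

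$$J=\partial_\xi B^{-1}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathcal M=-B\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J\mathcal M=-\partial_\xi .$$

## 3. Constant profile solutions

The solitary waves are $\Phi=(\phi,-c\phi)$, where $a\phi-b\phi''=f(\phi)$. With $k=\sqrt{a/b}$, the two solutions of [13] can be written as

$$\phi_\pm=\pm\sqrt{\frac{6a}{|Q|}}\,\frac{\sin\theta_\pm}{\cosh k\xi+\cos\theta_\pm},\qquad \cot\theta_\pm=\frac{\mp P}{\sqrt{6a|Q|}},\qquad 0<\theta_\pm<\pi. \tag{3}$$

Their tails have the same size: $\phi_\pm\sim\pm\beta e^{-k|\xi|}$ with $\beta^2=144a^2/(P^2-6aQ)$. We set $G=2a\beta^2$.

The *effective mass* of a soliton is $m=dM(\Phi)/dc$. To compute it, put

$$W(s)=\frac{\sin\theta}{\cosh s+\cos\theta},\qquad I=1-\theta\cot\theta,\qquad K=\frac{I}{\sin^2\theta}-\frac13,\qquad r=H_2k^2 .$$

Differentiating $\int(\cosh s+\cos\theta)^{-1}ds=2\theta/\sin\theta$ in $\theta$ gives $\int W^2=2I$. Integrating $W'^2=W^2-2W^3\cot\theta-W^4$, and testing $W''=W-3W^2\cot\theta-2W^3$ against $1$ and $W$, gives $\int W'^2=K$. Thus $M(\Phi)=6c\sqrt{ab}\,(2I+rK)/|Q|$, and differentiation yields

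$$m_\pm=\frac{6\sqrt{ab}}{|Q|}\Big[2I+rK-\frac{c^2}{a}\big(2\sin^2\theta+4rI-r^2K\big)\Big]_{\theta=\theta_\pm}. \tag{4}$$

The inequality $m<0$ is the classical stability condition [16]. For $H_2=0$ the stability of these pulses was studied in [17].

The masses are analytic in $c$ and positive at $c=0$. Therefore $m_+$, $m_-$ and $m_++m_-$ vanish only on a discrete set of velocities. **From now on $m_\pm\ne0$ is assumed.**

Let $L=S''(\Phi)$ and $\Lambda=\partial_c\Phi$. Then

$$L\Phi'=0,\qquad L\Lambda=\mathcal M\Phi,\qquad \langle L\Lambda,\Lambda\rangle=m .$$

**Lemma 1.** *If $m>0$, there are $\nu>0$ and $Y^\pm\in H^\infty\times H^\infty$ such that*

$$JLY^\pm=\pm\nu Y^\pm,\qquad \langle LY^+,Y^-\rangle=1,\qquad \langle LY^\pm,Y^\pm\rangle=\langle LY^\pm,\Lambda\rangle=0 .$$

*If $m<0$, all terms containing $Y^\pm$ are omitted, here and later. Fix a smooth compactly supported $Z$ with $\langle Z,\Phi'\rangle=1$ and $\langle Z,\Lambda\rangle=\langle Z,Y^\pm\rangle=0$. Then there is $\lambda>0$ such that $\langle L\epsilon,\epsilon\rangle\ge\lambda\|\epsilon\|^2$ for every $\epsilon$ orthogonal to $Z$, $\mathcal M\Phi$ and $LY^\pm$.*

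*Proof.* For $\eta=(u,v)$,

$$\langle L\eta,\eta\rangle=\int\big(bu_\xi^2+au^2-f'(\phi)u^2\big)+\int(v+cu)B(v+cu).$$

This is a compact perturbation of a coercive form. Since $\phi'$ has exactly one zero, Sturm's theorem shows that $L$ has one negative direction and $\ker L=\mathbb R\Phi'$.

We use the index theorem of Lin and Zeng [18]. Let $J$ be anti-self-dual. Let $L$ be bounded and symmetric, with a finite-dimensional kernel and $n^-<\infty$ negative directions, and uniformly positive on a complement of these. Then

$$k_r+2k_c+2k_i+k_0=n^- .$$

Here $k_r$ counts the positive eigenvalues of $JL$, and $k_c,k_i$ are nonnegative integers. The number $k_0$ counts the nonpositive directions of $L$ on the generalised kernel of $JL$ modulo $\ker L$.

In our case $J$ is injective and $JL\Lambda=-\Phi'$. The equation $JL\eta=\Lambda+s\Phi'$ has no solution, because pairing it with $\mathcal M\Phi$ gives $m=0$. So the generalised kernel is spanned by $\Phi'$ and $\Lambda$. For $m>0$ we get $k_0=0$, hence $k_r=1$.

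This provides $Y^+$, which is smooth because $JL$ is elliptic for $b>0$. Reflection in $\xi$ provides $Y^-$. The vanishing products follow from the skew symmetry of $J$. If $\langle LY^+,Y^-\rangle$ were zero, the form would vanish on the span of $Y^+,Y^-,\Phi'$. This is impossible, since a nonpositive subspace has dimension at most two. We may therefore normalise this product.

The form is negative on $\Lambda$ if $m<0$, and on $Y^+-Y^-$ if $m>0$. On the $L$-orthogonal complement of that vector it is nonnegative and vanishes only on $\mathbb R\Phi'$. The condition involving $Z$ removes this line, and weak compactness gives coercivity. ∎

## 4. Interaction of solitons

Consider $N\ge2$ solitons of alternating polarity at positions $x_1<\dots<x_N$. An index $j$ marks an object belonging to the $j$th soliton, translated by $x_j$. Put

$$R=\sum_j\Phi_j,\qquad z_j=x_{j+1}-x_j,\qquad e^{-k\ell}=\sum_je^{-kz_j}.$$

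If $w$ is close to such a sum and $\ell$ is large, the implicit function theorem fixes the $x_j$ by

$$w=R+\eta,\qquad \eta=(u,v),\qquad \langle Z_j,\eta\rangle=0 .$$

Along a solution the $x_j$ are $C^1$. The small parameter is

$$\rho=\|\eta\|+e^{-k\ell/2}.$$

Constants depend only on $P,Q,H_1,H_2,c$ and $N$. In this section $o(1)$ tends to zero with $\rho$, uniformly in the solution.

Choose a smooth $\chi$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$, and set $\chi_j=\chi((\xi-x_j)/\ell)$. The bounded function $\Theta=-\int_0^\xi\mathcal M\Lambda$ satisfies $\Theta'=-\mathcal M\Lambda$. Define

$$p_j=\langle\mathcal M\Phi_j,\eta\rangle-\int\chi_juBv,\qquad y_j=x_j-\frac{\langle\chi_j\Theta_j,\eta\rangle}{m_j},\qquad \alpha_j^\pm=\langle L_jY_j^\mp,\eta\rangle .$$

These are the momenta, the corrected positions and the amplitudes of the exponential modes. Further, let

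$$d_j=y_{j+1}-y_j,\qquad F_j=Ge^{-kd_j},\qquad F_0=F_N=0,$$

$$\eta_j=\frac{p_j}{m_j}\Lambda_j+\alpha_j^+Y_j^++\alpha_j^-Y_j^-,\qquad \epsilon=\eta-\sum_j\eta_j .$$

The quantities $\Delta M=M(w)-\sum M(\Phi_j)$ and $\Delta S=S(w)-\sum S(\Phi_j)$ are conserved.

Since $|y_j-x_j|\le C\sqrt\ell\,\rho$ and $e^{-k\ell/2}\le\rho$, we have

$$|F_j-Ge^{-kz_j}|\le C\sqrt\ell\,\rho\,e^{-k\ell+C\sqrt\ell}\le C\rho^2/\ell . \tag{5}$$

**Proposition 1.** *There are $\rho_0,\lambda>0$ such that, while $\rho\le\rho_0$, one has $|\dot x_j|\le C\rho$, $|\Delta S|\le C\rho^2$ and*

$$\dot y_j=p_j/m_j+o(\rho),\qquad \dot\alpha_j^\pm=\pm\nu_j\alpha_j^\pm+o(\rho), \tag{6}$$

$$\dot p_j=F_{j-1}-F_j+O(\rho^2/\ell), \tag{7}$$

$$\Delta M=\sum p_j+o(\rho), \tag{8}$$

$$\Delta S\ge\sum\frac{p_j^2}{2m_j}+\sum\alpha_j^+\alpha_j^-+\frac1k\sum F_j+\lambda\|\epsilon\|^2-o(\rho^2). \tag{9}$$

*Proof.* Write $\varphi=\sum\phi_j$, $g=f(\varphi)-\sum f(\phi_j)$ and $n=f(\varphi+u)-f(\varphi)$. Then $\|g\|_{L^2}\le C\ell e^{-k\ell}\le C\rho/\ell$, and

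$$\eta_t=JS'(w)+\sum_i\dot x_i\Phi_i',\qquad S'(w)=L_j\eta-\big(g+n-f'(\phi_j)u,\ 0\big). \tag{10}$$

In particular $\|S'(w)\|_{\mathcal H^*}\le C\rho$. The last vector in (10), paired with a fixed $L^2$ function translated by $x_j$, is $o(\rho)$. Differentiating $\langle Z_j,\eta\rangle=0$ gives $|\dot x_j|+|\dot\ell|\le C\rho$.

*Positions and exponential modes.* We have

$$J(\chi_j\Theta_j)=\Lambda_j+O_{\mathcal H}(\ell^{-1/2}),\qquad \|\partial_t(\chi_j\Theta_j)\|_{L^2}\le C\rho,\qquad \langle\chi_j\Theta_j,\Phi_i'\rangle=m_j\delta_{ij}+o(1).$$

Hence

$$\frac d{dt}\langle\chi_j\Theta_j,\eta\rangle=-\langle L_j\Lambda_j,\eta\rangle+m_j\dot x_j+o(\rho)=-p_j+m_j\dot x_j+o(\rho).$$

Likewise $L_j\Phi_j'=0$ gives $\dot\alpha_j^\pm=-\langle JL_jY_j^\mp,L_j\eta\rangle+o(\rho)$. This proves (6).

*Interaction integrals.* The profile equation and two integrations by parts give

$$\int f(\phi_\sigma)e^{\pm k\xi}\,d\xi=2\sigma bk\beta,\qquad\sigma=\pm1 .$$

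Moreover $|f(\phi_\sigma)|\le Ce^{-2k|\xi|}$. On the whole line $\phi_\sigma=\sigma\beta e^{k\xi}+O(e^{3k\xi/2})$, and this relation may be differentiated. Since neighbours have opposite signs, up to errors $O(e^{-3k\ell/2})$ we obtain

$$\int f(\phi_j)\phi_{j+1}=-\frac Gke^{-kz_j},\qquad \int f(\phi_j)\phi_{j+1}'=-Ge^{-kz_j},\qquad \int f(\phi_{j+1})\phi_j'=Ge^{-kz_j}.$$

The same error covers the corresponding integrals for non-neighbours, the integrals of $\phi_i^2\phi_j^2$ with $i\neq j$, and products with three distinct indices.

With $\psi=\varphi-\phi_j$ there is the exact identity

$$g=f'(\phi_j)\psi-Q\phi_j\psi^2+\Big[f(\psi)-\sum_{i\ne j}f(\phi_i)\Big].$$

Together with (5) it gives

$$-\int\phi_j'g=\int f(\phi_j)\psi'+O(e^{-3k\ell/2})=F_{j-1}-F_j+O(\rho^2/\ell). \tag{11}$$

In $S(R)$, each pair $i<j$ contributes $\int f(\phi_i)\phi_j$ through the quadratic part and $-2\int f(\phi_i)\phi_j$ through $\mathcal F$, up to the same errors. Therefore

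$$S(R)-\sum S(\Phi_j)=\frac1k\sum F_j+o(\rho^2). \tag{12}$$

*Momenta.* In this step $\equiv$ means equality up to $O(\rho^2/\ell)$. Let $n_j=f(\phi_j+u)-f(\phi_j)$, so that $|n-n_j|\le C|u|\sum_{i\neq j}|\phi_i|$. From (10) and $J\mathcal M=-\partial_\xi$,

$$\frac d{dt}\langle\mathcal M\Phi_j,\eta\rangle\equiv-\dot x_j\langle\mathcal M\Phi_j',\eta\rangle-\int\phi_j'g-\int\phi_j'\big(n_j-f'(\phi_j)u\big). \tag{13}$$

The derivative of $-\int\chi_juBv$ has four kinds of terms.

1. The terms containing $\partial_t\chi_j$ or $g$ are $\equiv0$.

2. The constant-coefficient part of (2) gives
$$\int\chi_j'\Big[\tfrac12(v^2-H_2v_\xi^2)+\tfrac12(u^2+3H_1u_\xi^2)+cuBv\Big]-\frac{H_1}2\int\chi_j'''u^2\equiv0 .$$

3. The terms $\dot x_i\Phi_i'$ give a contribution $\equiv\dot x_j\langle\mathcal M\Phi_j',\eta\rangle$.

4. The term $n$ gives $\int\chi_jun_\xi\equiv-\int\chi_ju_\xi n_j\equiv\int\phi_j'(n_j-f'(\phi_j)u)$. The last step uses
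$$\partial_\xi\big[\mathcal F(\phi_j+u)-\mathcal F(\phi_j)-f(\phi_j)u\big]=u_\xi n_j+\phi_j'\big(n_j-f'(\phi_j)u\big).$$

The last two contributions cancel the first and third terms of (13). Now (7) follows from (11).

*Conserved quantities.* Expanding the quadratic functional $M$ gives (8). Since $S'(R)=-(g,0)$,

$$S(w)=S(R)+\tfrac12\langle S''(R)\eta,\eta\rangle+o(\rho^2).$$

With (12) this shows $|\Delta S|\le C\rho^2$.

By Lemma 1, the products of $\epsilon$ with $Z_j$, $\mathcal M\Phi_j$ and $L_jY_j^\pm$ are $o(\rho)$. Consequently

$$\langle S''(R)\eta,\eta\rangle=\sum_j\Big(\frac{p_j^2}{m_j}+2\alpha_j^+\alpha_j^-\Big)+\langle S''(R)\epsilon,\epsilon\rangle+o(\rho^2).$$

Take a partition $\sum\omega_j^2=1$ with $\omega_j=1$ for $|\xi-x_j|\le\ell/4$ and $|\omega_j'|\le C/\ell$. Then

$$\langle S''(R)\epsilon,\epsilon\rangle=\sum_j\langle L_j(\omega_j\epsilon),\omega_j\epsilon\rangle+o(\rho^2).$$

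Lemma 1 applies to each summand up to $o(\rho^2)$. Together with (12), this gives (9) with a new $\lambda$. ∎

It is convenient to pass to the partial sums $q_j=p_1+\dots+p_j$ for $1\le j\le N-1$. Define a symmetric matrix $\Gamma$ by

$$(\Gamma q)_j=\frac{q_{j+1}-q_j}{m_{j+1}}-\frac{q_j-q_{j-1}}{m_j},\qquad q_0=q_N=0 .$$

Equations (6)–(8) become

$$\dot d=\Gamma q+O(|\Delta M|)+o(\rho),\qquad \dot q_j=-F_j+O(\rho^2/\ell). \tag{14}$$

We also have $\rho^2\le C(\sum F_j+\|\epsilon\|^2+|p|^2+|\alpha|^2)$. After decreasing $\rho_0$, (8) and (9) therefore give

$$\rho^2\le C\big(|\Delta S|+|\Delta M|^2+|q|^2+|\alpha|^2\big). \tag{15}$$

Thus the remainder is controlled by finitely many variables, whatever the signs of the masses.

## 5. Existence of soliton multiplets

Suppose that $\sum m_j\ne0$. If $\Gamma q=0$, the quotients $(q_j-q_{j-1})/m_j$ have a common value. Summation shows that this value is zero, so $\Gamma$ is invertible. The solution of $\Gamma h=\frac2k(1,\dots,1)$ is

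$$h_j=\frac2k\sum_{i\le j}m_i(i-\bar\jmath),\qquad \bar\jmath=\frac{\sum_i i\,m_i}{\sum_i m_i}. \tag{16}$$

**Theorem 1.** *Let $N\ge2$ and $\sum m_j\neq0$. A solution of (2) on some interval $[t_0,\infty)$ with*

$$\Big\|w(t)-\sum_j\Phi_j\Big\|=O(1/t),\qquad z_j(t)=\frac2k\log t+O(1)$$

*exists if and only if $h_1,\dots,h_{N-1}>0$. In that case it can be chosen so that*

$$z_j(t)=\frac1k\log\frac{Gt^2}{h_j}+o(1). \tag{17}$$

*Proof. Necessity.* For such a solution $\rho=O(1/t)$, $\Delta M=0$, and $F_j$ is comparable to $t^{-2}$. Integrating the second equation in (14) from infinity gives $q_j\ge1/(Ct)$ for large $t$. Integrating the first gives $(\log t)^{-1}\int_{t_0}^tq\to h$. Hence $h_j>0$.

*The reduced system.* Conversely, let all $h_j$ be positive, and set

$$\zeta=(\tilde d,\tilde q),\qquad \tilde d_j=d_j-\frac1k\log\frac{Gt^2}{h_j},\qquad \tilde q=tq-h .$$

If $\rho\le C/t$, $\Delta M=o(1/t)$ and $\zeta$ is bounded, then (14) reads

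$$t\dot\zeta=\mathcal A\zeta+O(|\zeta|^2)+o(1),\qquad \mathcal A=\begin{pmatrix}0&\Gamma\\ k\operatorname{diag}h&\mathrm{Id}\end{pmatrix}. \tag{18}$$

For an eigenvalue $\mu$ of $\mathcal A$, the number $\mu(\mu-1)$ is an eigenvalue of $k\Gamma\operatorname{diag}h$. The latter matrix is invertible and similar to a symmetric one. So $\mu(\mu-1)$ is real and nonzero, which excludes $\mu\in i\mathbb R$.

Split $\zeta=\zeta^++\zeta^-$ into its unstable and stable parts. Use Euclidean norms in which the linear flow strictly expands the first and strictly contracts the second. Put $\mathbf e^\pm=(\zeta^\pm,t\alpha^\pm)$, with $|\mathbf e^\pm|=\max(|\zeta^\pm|,t|\alpha^\pm|)$.

*Backward shooting.* Fix a small $\delta$, then a large $t_0$, and let $\bar t\gg t_0$. For $\mathbf a=(\hat\zeta^-,\hat\alpha)$ with $|\mathbf a|\le2\delta$, let $\hat d,\hat q$ be the values corresponding to $\zeta=\hat\zeta^-$ at time $\bar t$. Take $R$ with $x_1=0$ and gaps $\hat d$, and prescribe

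$$w(\bar t)=R+\sum_j\frac{\hat q_j-\hat q_{j-1}}{m_j}\Lambda_j+\frac1{\bar t}\sum_j\hat\alpha_jY_j^-,\qquad \hat q_0=\hat q_N=0 .$$

As $\bar t\to\infty$, uniformly in $\mathbf a$,

$$\mathbf e^-(\bar t)=\mathbf a+o(1),\qquad \mathbf e^+(\bar t)=o(1),\qquad \Delta M=o(1/\bar t),\qquad |\Delta S|\le C/\bar t^{\,2}.$$

Solve (2) backwards. While $t\ge t_0$ and $|\mathbf e^\pm|\le\delta$, estimate (15) gives $\rho\le C/t<\rho_0$. So the solution and its decomposition persist.

In this region (18) and (6) have the following consequences. Each of $|\zeta^+|$ and $t|\alpha^+|$ has a positive time derivative when it equals $\delta$. Each of $|\zeta^-|$ and $t|\alpha^-|$ has a negative time derivative when it equals $\delta$. Going backwards, the region can therefore be left only through $|\mathbf e^-|=\delta$, and the exit is transversal.

Suppose that for every $\mathbf a$ there is a largest $t_*\in[t_0,\bar t]$ with $|\mathbf e^-(t_*)|\ge\delta$. By transversality, the map $\mathbf a\mapsto\mathbf e^-(t_*)$ is continuous. It never vanishes. On $|\mathbf a|=2\delta$ we have $t_*=\bar t$, so the map is close to the identity there. This contradicts Brouwer's theorem. Hence some $\mathbf a$ gives $|\mathbf e^\pm|\le\delta$ and $\rho\le C/t$ on all of $[t_0,\bar t]$.

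*Passage to the limit.* Translate these solutions so that $x_1(t_0)=0$, and let $\bar t\to\infty$. The positions are uniformly Lipschitz, $w$ is bounded in $\mathcal H$, and $w_t$ is bounded in $L^2$.

Along a subsequence the positions converge. For each $t$, $w(t)$ converges weakly in $\mathcal H$ and locally uniformly in $\xi$. The Duhamel formula passes to the limit, so the limit is a solution with $\rho\le C/t$.

Under this convergence the $y_j$ are continuous, and the $p_j$ are continuous up to $O(t^{-2})$. Hence the limit has $|\zeta|\le C\delta$ for large $t$. It also has $\Delta M=0$, so it satisfies (18) with $o(1)\to0$ as $t\to\infty$.

Variation of constants for bounded solutions of a hyperbolic system gives $\limsup|\zeta|\le C\limsup|\zeta|^2$. For small $\delta$ this forces $\zeta\to0$. Finally $d_j-z_j=O(\sqrt{\log t}/t)$, and (17) follows. ∎

If both solitons are stable, the terms of the sum in (16) change sign once, from positive to negative, and add up to zero. So every $h_j$ is positive, and **multiplets of every order exist**.

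## 6. Soliton doublets

A *doublet* is a nonzero solution of (2), defined for all large times, such that

$$\inf_{x_+,x_-}\big\|w(t)-\Phi_+(\cdot-x_+)-\Phi_-(\cdot-x_-)\big\|\to0\qquad(t\to\infty).$$

Nothing is assumed about the rate of convergence or the distance between the solitons. For $N=2$ we drop the index of $z,d,q,F$. The matrix $\Gamma$ is then the number

$$\gamma=-\Big(\frac1{m_+}+\frac1{m_-}\Big).$$

For $\gamma>0$ put

$$\kappa=\sqrt{\frac{k\gamma G}2}=12\sqrt{\frac{k\gamma a^3}{P^2-6aQ}} .$$

One computation will be used twice. Suppose that $\gamma>0$, $\rho\le C|q|$ and $\Delta M=o(|q|)$. Let $\vartheta=2F/(k\gamma q^2)$. Then (14) gives

$$\dot d=\gamma q\,(1+o(1)),\qquad \frac{d}{dt}\log\vartheta=k\gamma q\,\big(\vartheta-1+o(1)\big), \tag{19}$$

$$\frac d{dt}e^{kd/2}=\operatorname{sgn}(q)\,\kappa\,\vartheta^{-1/2}(1+o(1)). \tag{20}$$

**Theorem 2.** *Let $m_+m_-(m_++m_-)\ne0$. A doublet exists if and only if*

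$$\frac1{m_+}+\frac1{m_-}<0 . \tag{21}$$

*Every doublet satisfies one of the following alternatives:*

(i) $z(t)=\frac2k\log(\kappa t)+o(1)$ *and* $\|\eta(t)\|=O(1/t)$;

(ii) $z(t)\ge t^{\delta_0}$ *for large $t$, where $\delta_0>0$ depends only on the coefficients and on $c$.*

*Under (21), alternative (i) occurs for both orders of the polarities. In particular, every doublet obeys the sharp bound*

$$\liminf_{t\to\infty}\Big(z(t)-\frac2k\log(\kappa t)\Big)\ge0 .$$

*Proof.* For $N=2$, formula (16) gives $h_1=2/(k\gamma)$. If $\gamma>0$, Theorem 1 therefore provides doublets of type (i). Now let $w$ be any doublet.

*The distance tends to infinity.* Otherwise there are times $t_n\to\infty$ at which translates of $w(t_n)$ converge in $\mathcal H$ to a sum $\Phi_1+\Phi_2$ at finite distance. Let $\bar w$ be the solution with this initial value.

Along a doublet $V+cU\to0$ in $H^1$. Continuous dependence gives $\bar V+c\bar U=0$ for small times, so $\bar w$ is stationary by (2). This requires

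$$g=-\phi_1\phi_2(P+Q\varphi)=0 .$$

The profiles have no zeros. Hence $\varphi$ is constant, and therefore zero. Then $w(t_n)\to0$ and $E(w)=0$. Since $E$ is positive on a punctured neighbourhood of zero, $w=0$, a contradiction.

By continuity the order of the two solitons is eventually fixed. Section 4 now applies with $\rho\to0$ and $\Delta S=\Delta M=0$.

*The exponential modes are negligible.* We use a comparison argument of the type given in [19]. If both masses are negative there is nothing to prove. By (15), $\rho^2$ is comparable to $q^2+|\alpha^+|^2+|\alpha^-|^2$. With $\nu=\min\nu_j$,

$$\frac{d}{dt}q^2=O(\rho^3),\qquad \pm\frac d{dt}|\alpha^\pm|^2\ge2\nu|\alpha^\pm|^2-o(\rho^2).$$

Fix $\delta>0$ and consider large times. The function $|\alpha^+|^2-\delta(q^2+|\alpha^-|^2)$ increases whenever it is positive. As it tends to zero, it is never positive.

Next, whenever $|\alpha^-|^2-\delta q^2\ge0$, we have $\rho^2\le C_\delta|\alpha^-|^2$. At such times this difference strictly decreases, and $\frac d{dt}|\alpha^-|^2\le-\nu|\alpha^-|^2$. If the difference stayed nonnegative, $\rho$ would decay exponentially. Then $z$ would be bounded, because $|\dot z|\le C\rho$. So the difference eventually becomes negative and remains so.

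Since $\delta$ is arbitrary, $\alpha=o(\rho)$. By (15), $\rho\le C|q|$.

*The sign of $\gamma$.* Relations (8) and (9) now give

$$0<F/k\le\tfrac12\gamma q^2+o(q^2).$$

As $\gamma\ne0$, it follows that $\gamma>0$, which is (21). It also follows that $\limsup\vartheta\le1$. The function $q$ has no zeros for large $t$, and $d\to\infty$. By (19), $q>0$.

*The two alternatives.* If $\vartheta\to1$, integration of (20) gives $e^{kd/2}\sim\kappa t$. Then $q=O(1/t)$, $\rho=O(1/t)$ and $d-z\to0$. This is (i).

Otherwise $\vartheta\le1-2\delta$ at arbitrarily late times, for some $\delta>0$. By (19), from such a time on $\log\vartheta$ decreases with slope at most $-k\delta$ as a function of $d$. Thus $\vartheta$ is exponentially small in $d$.

Since $d/z\to1$, equation (14) gives $\dot q\ge-Cq^2/d$ for large $t$. Comparing with $\dot d\sim\gamma q$, we find that $q\,d^{C_1}$ is eventually nondecreasing, for a constant $C_1$ independent of the solution. Hence $d^{C_1}\dot d$ is bounded below by a positive number. This gives (ii) with $\delta_0=1/(C_1+2)$. ∎

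We turn to the initial condition used in [13], the sum of the two exact waves, now posed on the whole line.

**Theorem 3.** *Let $m_\pm<0$ and $w(0)=\Phi_\pm+\Phi_\mp(\cdot-z_0)$. Put $\varepsilon=e^{-kz_0/2}$. As $z_0\to\infty$,*

$$z(t)=z_0+\frac2k\log\cos(\kappa\varepsilon t)+o(1), \tag{22}$$

*uniformly for $\kappa\varepsilon t$ in compact subsets of $[0,\pi/2)$. Moreover, there are constants $C,z_*$ independent of $z_0$, and a time*

$$t_*=\Big(\frac{\pi}{2\kappa}+o(1)\Big)e^{kz_0/2}, \tag{23}$$

*such that $\|\eta\|\le Ce^{-kz/2}$ on $[0,t_*]$ and $z(t_*)\le z_*$.*

*Proof.* Initially $\eta=0$, $q=0$ and $d=z_0$. Also $|\Delta S|\le C\varepsilon^2$ and $\Delta M=o(\varepsilon)$. By (15), $\rho\le C(\varepsilon+|q|)$ as long as $\rho\le\rho_0$.

Set $\tau=\varepsilon t$, $\hat d=d-z_0$ and $\hat q=q/\varepsilon$. While $\hat d$ and $\hat q$ are bounded, $\rho=O(\varepsilon)$ and (14) becomes

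$$\hat d_\tau=\gamma\hat q+o(1),\qquad \hat q_\tau=-Ge^{-k\hat d}+o(1).$$

The limiting system with zero initial data has the solution

$$\hat d=\frac2k\log\cos\kappa\tau,\qquad \hat q=-\frac{2\kappa}{k\gamma}\tan\kappa\tau .$$

Gronwall's inequality and a continuity argument prove (22).

At $\kappa\tau=\pi/3$, the value of $q$ is negative and comparable to $\varepsilon$ in size, and $\vartheta=4/3+o(1)$. Fix a small $\rho_1$. Continue the solution while $\rho<\rho_1$, $\frac12<\vartheta<2$, and $|q|$ exceeds half of its value at that time.

On this interval $\rho\le C|q|$. The errors in (19) and (20) are as small as we wish if $\rho_1$ is small and $z_0$ is large. By (14), $\dot q<0$, so $|q|$ grows. Since $q<0$, equation (19) prevents $\vartheta$ from reaching $\frac12$ or $2$. By (20),

$$\frac d{dt}e^{kd/2}\le-\frac\kappa2 .$$

The interval therefore ends at a finite time $t_*$ with $\rho(t_*)=\rho_1$.

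Throughout $[0,t_*]$, $\rho$ is comparable to $e^{-kd/2}$, and by (5) to $e^{-kz/2}$. This gives the bounds on $\eta$ and $z(t_*)$. Finally, integrate the last inequality from any fixed $\tau_1$ with $\pi/3<\kappa\tau_1<\pi/2$:

$$\tau_1\le\varepsilon t_*\le\tau_1+\frac2\kappa\cos\kappa\tau_1+o(1).$$

Letting $\kappa\tau_1\to\pi/2$ proves (23). ∎

## 7. Discussion

The doublet proposed in [13] exists as a solution of Eq. (1), but only under condition (21) and never at a bounded distance. Two stable solitons always form a doublet. Two unstable ones never do, so there are no doublets at small velocities.

In the mixed case, (21) says that $m_++m_->0$, and both outcomes occur. Take $H_1=H_2$ and $P=-\sqrt{6a|Q|}$, so that $r=1$, $\theta_+=\pi/4$ and $\theta_-=3\pi/4$. Up to a common positive factor, formula (4) gives:

| $c^2$ | $m_+$ | $m_-$ | doublet |
|---|---|---|---|
| $1/2$ | $\frac13-\frac\pi2$ | $\frac13+\frac{3\pi}2$ | exists |
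| $3/5$ | $-\frac43-\frac\pi4$ | $-\frac43+\frac{3\pi}4$ | does not exist |

In the second row a triplet nevertheless exists. For masses $(m_+,m_-,m_+)$, formula (16) gives $h_1=h_2=-2m_+/k>0$.

The pseudospectral computation in [13] used $c=0.99$, $P=-0.5$, $Q=-1.7946877$, $H_1=0.5$ and $H_2=0.25$. For these values the formulas above give $m_+\approx-10.9$, $m_-\approx-12.3$, $k\approx0.279$ and $\kappa\approx0.0109$. Hence doublets and multiplets of all orders exist. For the distance $z_0=128\pi$ used there, the leading term of (23) is about $4\times10^{26}$. This explains why the distance appeared constant, although by Theorem 3 such a pair eventually closes up.

Some questions remain open. The discrete set of velocities where $m_+m_-(m_++m_-)=0$ is not covered, and uniqueness of the logarithmic doublet is not proved. Alternative (ii) of Theorem 2 has been neither constructed nor excluded. In that regime $\vartheta\to0$, so the motion would have to be driven by radiation rather than by the tails. Excluding it is the counterpart for Eq. (1) of the problem left open in [9]. The existence criterion and the sharp lower bound do not depend on this question.

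## References

[1] K. A. Gorshkov, L. A. Ostrovsky, Interactions of solitons in nonintegrable systems: direct perturbation method and applications, Physica D 3 (1981) 428–438.

[2] M. Wadati, K. Ohkuma, Multiple-pole solutions of the modified Korteweg–de Vries equation, J. Phys. Soc. Jpn. 51 (1982) 2029–2035.

[3] M. A. Alejo, Nonlinear stability of Gardner breathers, arXiv:1705.04206.

[4] T. V. Nguyen, Strongly interacting multi-solitons with logarithmic relative distance for gKdV equation, arXiv:1705.07319.

[5] Y. Martel, T. V. Nguyen, Construction of 2-solitons with logarithmic distance for the one-dimensional cubic Schrödinger system, arXiv:1903.07175.

[6] Y. Lan, X. Yuan, Construction of three-solitons with logarithmic distance for the mass-critical gKdV equations, arXiv:2609.08085.

[7] Y. Lan, Z. Wang, Strongly interacting multi-solitons for generalized Benjamin–Ono equations, arXiv:2204.02715.

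[8] J. Jendrej, A. Lawrie, Dynamics of kink clusters for scalar fields in dimension 1+1, arXiv:2303.11297; Classification of kink clusters for scalar fields in dimension 1+1, arXiv:2412.16274.

[9] J. Jendrej, Dynamics of strongly interacting unstable two-solitons for generalized Korteweg–de Vries equations, arXiv:1802.06294.

[10] V. Alvarez, A. Esfahani, Multi-solitons of one-dimensional Boussinesq equation, arXiv:2406.17498.

[11] T. Heimburg, A. D. Jackson, On soliton propagation in biomembranes and nerves, Proc. Natl. Acad. Sci. USA 102 (2005) 9790–9795.

[12] J. Engelbrecht, K. Tamm, T. Peets, On mathematical modelling of solitary pulses in cylindrical biomembranes, Biomech. Model. Mechanobiol. 14 (2015) 159–167.

[13] T. Peets, K. Tamm, P. Simson, J. Engelbrecht, On solutions of a Boussinesq-type equation with displacement-dependent nonlinearity: a soliton doublet, arXiv:1806.10334.

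[14] Y. Martel, Asymptotic N-soliton-like solutions of the subcritical and critical generalized Korteweg–de Vries equations, Amer. J. Math. 127 (2005) 1103–1140.

[15] R. Côte, Y. Martel, F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, Rev. Mat. Iberoam. 27 (2011) 273–302.

[16] M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry, I, J. Funct. Anal. 74 (1987) 160–197.

[17] H. Freistühler, J. Höwing, An analytical proof for the stability of Heimburg–Jackson pulses, arXiv:1303.5941.

[18] Z. Lin, C. Zeng, Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs, Mem. Amer. Math. Soc. 275 (2022); arXiv:1703.04016.

[19] F. Merle, H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, Comm. Pure Appl. Math. 51 (1998) 139–196.
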